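# Infinite multistability and strange attractors of two delay-coupled FHN neurons

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study two non-identical FitzHugh–Nagumo (FHN) neurons with a quadratic term and delayed synapses. Farajzadeh Tehrani and Razvan found numerically up to four coexisting stable periodic solutions in this system. We prove that the number can be infinite. For every sufficiently large delay $\tau$ there is an open set of parameters, with coupling strength of order $1/\tau$, in which infinitely many exponentially stable periodic orbits coexist for a residual set of parameter values. Strange attractors occur nearby. The delay is responsible for this behavior: each uncoupled neuron is globally at rest, and with the same coupling but no delay there is no stable periodic orbit. The organizing center is a triple-zero eigenvalue of a non-trivial rest point, which we locate analytically.

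## 1 Introduction

A pair of coupled neurons is the smallest circuit in which transmission delay can create collective rhythms. The FHN model is the usual choice for studying such circuits. A basic question is how many stable rhythms one pair can sustain at fixed parameter values.

Dahlem et al. [1] found bistability of rest and oscillation in two delay-coupled excitable units. Farajzadeh Tehrani and Razvan [2] studied synaptically coupled symmetric FHN neurons, and in [3] they added a quadratic term. Using numerical continuation, they described codimension-two bifurcations and found four coexisting stable periodic solutions. They also observed that further ones appear as the delay grows.

Yanchuk and Perlikowski [4] explained such growth by the reappearance of periodic branches, which gives linearly many solutions in $\tau$. Sieber et al. [5] gave stability criteria for them. Klinshov et al. [6] obtained exponentially many solutions for a phase oscillator with pulsatile feedback. These counts are finite at each delay. Infinitely many stable periodic orbits are known for a specially designed feedback function (Vas [7]) and, with unbounded amplitudes, for the delayed Duffing oscillator (Fiedler et al. [8]). Chaos in the Mackey–Glass equation was proved only recently, with computer assistance, by Hénot et al. [9].

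In the present paper we prove that the system of [3] can have infinitely many stable periodic orbits at one delay, and that it can have strange attractors. To our knowledge, neither was known for this system.

The strategy has precedents. Campbell and Yuan [10] and Sieber and Krauskopf [11] studied triple-zero points of delay equations. Ibáñez and Rodríguez [12] and Barrientos et al. [13] showed that generic unfoldings of this singularity contain Shilnikov loops. Drubi et al. [14] used nilpotent singularities to prove chaos in coupled Brusselators. Attractors near Shilnikov loops go back to Ovsyannikov and Shilnikov [15] and Homburg [16]. Our contribution is to show that a weak, long-delayed loop between resting neurons produces a triple-zero point with stable remaining spectrum. We then verify every nondegeneracy condition within the parameters of the model.

The paper is organized as follows. Section 2 states the model and the results. Section 3 treats the trivial equilibrium and the system without delay. Section 4 constructs the triple-zero point and proves the main theorem. Section 5 concludes. The quoted theorems and three lemmas on a limiting ordinary differential equation are in the Appendix.

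## 2 Model description and basic results

The system of [3] is

$$
\dot v_j=f(v_j)-w_j+c\tanh v_{3-j}(t-\tau),\qquad \dot w_j=\gamma v_j-b_jw_j,\qquad j=1,2, \tag{1}
$$

with positive $a,\gamma,b_1,b_2,c$ and

$$
f(v)=-v^3+(a+1)v^2-av=v\,[\,m-(v-\theta)^2\,],\qquad \theta=\tfrac{a+1}{2},\quad m=\tfrac{(a-1)^2}{4}.
$$

We denote the origin by $M_0$. A periodic orbit is *stable* if it is orbitally exponentially stable in $C([-\tau,0],\mathbb R^4)$.

A *strange attractor* of a planar map is a compact invariant set whose basin has interior points and which contains a dense orbit with a positive Lyapunov exponent. System (1) has a strange attractor if a return map on an attracting center manifold has one.

**Theorem 1.** *Fix $a>0$, $a\ne1$. There is $\eta>0$ such that for each $b_2\in(m-\eta,m)$ there is $\tau_0$ with the following property. For every $\tau\ge\tau_0$ there is a point $\mu_*=(\gamma,b_1,c)$ with*

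$$
\gamma=m^2-\frac m\tau+O(\tau^{-2}),\quad b_1=m-\frac1\tau+O(\tau^{-2}),\quad c=\frac{\cosh\theta}{\tau}\sqrt{\frac{z_0}{2m}}+O(\tau^{-2}), \tag{2}
$$

*where $z_0=a+m^2/b_2$, such that every sufficiently small neighborhood $V$ of $\mu_*$ has these properties.*

1. *Throughout $V$, the origin is globally asymptotically stable for each uncoupled neuron, and $M_0$ is asymptotically stable for (1).*
2. *Throughout $V$, system (1) with the delay replaced by zero has no stable periodic orbit.*
3. *$V$ contains a nonempty open set $U$ in which, for each $N$, the parameters with at least $N$ stable periodic orbits form an open dense subset. Hence (1) has infinitely many stable periodic orbits for a residual subset of $U$.*
4. *$V$ contains a smooth arc on which (1) has a strange attractor for a set of parameters of positive length.*

The value $a=0.3$ of [3] is included. It gives $\theta=0.65$ and $m=0.1225$. The result also transfers to the bifurcation plane used there.

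**Corollary 2.** *There are nonempty open sets $U'$ of neuron parameters $(a,\gamma,b_1,b_2)$ and $U''$ of pairs $(c,\tau)$ with the following property. For each point of a residual subset of $U'$, system (1) has infinitely many stable periodic orbits for a residual set of $(c,\tau)\in U''$.*

### 2.1 Linear stability

Put $g_j(v)=\gamma v/b_j-f(v)$. The rest points are given by $w_j=\gamma v_j/b_j$ and

$$
g_1(v_1)=c\tanh v_2,\qquad g_2(v_2)=c\tanh v_1. \tag{3}
$$

The characteristic function at a rest point is

$$
\Delta(\lambda)=P_1(\lambda)P_2(\lambda)-K(\lambda+b_1)(\lambda+b_2)e^{-2\lambda\tau}, \tag{4}
$$

where

$$
P_j(\lambda)=(\lambda-f'(v_j))(\lambda+b_j)+\gamma,\qquad K=c^2\operatorname{sech}^2v_1\operatorname{sech}^2v_2 .
$$

We write $Z_j=P_j/(\lambda+b_j)$ and $z_j=Z_j(0)=g_j'(v_j)$.

### 2.2 Multiplicity of the zero eigenvalue

The next proposition explains why no triple-zero point appears in the diagrams of [3].

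**Proposition 3.** *For all $c>0$ and $\tau\ge0$, zero is at most a double root of $\Delta$*

- *(a) at $M_0$, for all positive $a,\gamma,b_1,b_2$;*
- *(b) at every rest point, for the values $a=\gamma=0.3$, $b_1=0.15$, $b_2=0.18$ of [3].*

*Proof.* In case (a), $z_j>\gamma/b_j$. In case (b), $f'<0.27$ and $\gamma/b_j>1.6$, so $z_j>\gamma/(2b_j)$. Put

$$
s_j=\frac{1-\gamma/b_j^2}{z_j},\qquad r_j=\frac{2\gamma}{b_j^3z_j}>0 .
$$

At a root of multiplicity at least three, the first two derivatives of $\log(Z_1Z_2)+2\lambda\tau$ vanish at zero. Thus $s_1+s_2=-2\tau$ and $s_1^2+s_2^2=r_1+r_2$. Moreover, $s_j\le0$ implies $s_j^2<r_j\,\gamma/(2b_jz_j)$.

In case (a), relabel so that $s_1\le0$ and $|s_2|\le|s_1|$. Then $s_1^2+s_2^2\le2s_1^2<r_1$. In case (b), both $s_j$ are negative, so $s_j^2<r_j$ for both $j$. Each case is a contradiction. ∎

## 3 Trivial equilibrium

From now on $a\neq1$, so $m>0$. For a single neuron with parameters $(\gamma,b)$, the substitution $y=bv-w$ gives

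$$
\dot v=y-F(v),\qquad \dot y=-G(v),
$$

$$
F=v\,[\,b-m+(v-\theta)^2\,],\qquad G=v\,[\,\gamma-mb+b(v-\theta)^2\,].
$$

The function $H=y^2/2+\int_0^vG$ satisfies $\dot H=-FG$.

**Lemma 4.** *There is $\eta>0$ such that the origin is globally asymptotically stable for the single neuron whenever $|b-m|<\eta$, $|\gamma-m^2|<\eta$ and $\gamma>mb$.*

*Proof.* The origin is the only rest point and is linearly stable. The function $\gamma v^2+w^2$ decreases outside a compact set that is uniform in the parameters. By the Poincaré–Bendixson theorem it suffices to exclude periodic orbits.

Suppose they exist along a sequence $(\gamma,b)\to(m^2,m)$ with $\gamma>mb$. They are uniformly bounded and surround the origin. Each must enter the strip $(v-\theta)^2<m-b$, since $H$ can increase nowhere else. Hence each crosses the band $\theta/3\le v\le2\theta/3$ at bounded speed, and there loses an amount of $H$ bounded away from zero.

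The gain of $H$ per period is at most $\sup_{\rm strip}|F|\cdot\int_{v>0}G\,dt$. The first factor tends to zero. The second is the drop of $y$ during the single passage through $v>0$, and is bounded. So the gain cannot balance the loss. ∎

Fix $b_2\in(m-\eta,m)$ with $b_2>0$.

**Lemma 5.** *For $(\gamma,b_1,c)$ close to $(m^2,m,0)$, the point $M_0$ is asymptotically stable for every delay, and (1) with $\tau=0$ has no stable periodic orbit.*

*Proof.* At $M_0$ both $P_j$ are Hurwitz polynomials. So $|Z_1Z_2|$ is uniformly bounded below on $\operatorname{Re}\lambda\ge0$, and $\Delta$ has no root there when $c$ is small.

Now let $\tau=0$. Periodic orbits are uniformly bounded. As the parameters tend to $(m^2,m,0)$, any Hausdorff limit of periodic orbits is an internally chain transitive set of the uncoupled system. In that system the second neuron is globally at rest by Lemma 4. For the first neuron $G=mF$, so $H$ decreases strictly along all orbits except the rest points $v=0$ and $v=\theta$. The limit set is therefore one of two rest points.

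It is not $M_0$, which is hyperbolic. At the other rest point the center manifold is two-dimensional, and with $x=v_1-\theta$ the flow on it is

$$
\ddot x=-m\theta x^2-2\theta x\dot x+\text{cubic terms}.
$$

This is a nondegenerate Bogdanov–Takens point whose two quadratic coefficients have the same sign. By Bogdanov's theorem [17, §8.4], small perturbations have at most one periodic orbit near it, and that orbit is unstable. ∎

## 4 Weak coupling

### 4.1 Triple-zero eigenvalue

Let $\mathcal E$ be the set of pairs consisting of a parameter $(\gamma,b_1,c)$ and a rest point. At

$$
(v_1,v_2,\gamma,b_1,c)=(\theta,0,m^2,m,0),
$$

the Jacobian of (3) with respect to $(\gamma,v_2)$ is $\operatorname{diag}(\theta/m,z_0)$. Near this point, $\mathcal E$ is therefore an analytic manifold with coordinates $(v_1,b_1,c)$.

**Lemma 6.** *For every sufficiently large $\tau$ there is a point of $\mathcal E$ whose parameter $\mu_*$ satisfies (2) and $\gamma>mb_1$, and at which the following hold.*

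- *(a) Zero is an eigenvalue of algebraic multiplicity three and geometric multiplicity one. All other roots of $\Delta$ have negative real part.*
- *(b) The functions $\Delta(0),\Delta'(0),\Delta''(0)$ are local coordinates on $\mathcal E$.*
- *(c) At each nearby point of $\mathcal E$ with $\Delta(0)\neq0$, there is a second rest point for the same parameter, at distance $O(|\Delta(0)|)$.*

*Proof.* Put $\varepsilon=1/(2\tau)$ and

$$
v_1=\theta+\varepsilon^2\xi,\qquad b_1=m+\varepsilon B,\qquad c=\varepsilon C,\qquad\lambda=\varepsilon\Lambda .
$$

From (3) we get $v_2=\varepsilon C\tanh\theta/z_0+O(\varepsilon^2)$ and

$$
\frac\gamma{b_1}=m+\varepsilon^2\frac{C^2\tanh\theta}{\theta z_0}+O(\varepsilon^3),\qquad f'(v_1)=m-2\theta\xi\varepsilon^2+O(\varepsilon^4). \tag{5}
$$

Consequently $P_1=\varepsilon^2[\Lambda^2+B\Lambda+A+O(\varepsilon)]$ and $P_2=b_2z_0+O(\varepsilon)$. Substituting in (4) gives

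$$
D(\Lambda):=\frac{\Delta(\varepsilon\Lambda)}{\varepsilon^2b_2z_0}=\Lambda^2+B\Lambda+A-\kappa e^{-\Lambda}+O(\varepsilon),
$$

where

$$
A=m\Big(2\theta\xi+\frac{C^2\tanh\theta}{\theta z_0}\Big),\qquad \kappa=\frac{mC^2\operatorname{sech}^2\theta}{z_0}.
$$

The function $D$ is analytic in all variables, including $\varepsilon$ at $0$, and the remainder is uniform on bounded sets. For $C>0$ we may use $(A,B,\kappa)$ as coordinates. At $\varepsilon=0$,

$$
(D(0),D'(0),D''(0))=(A-\kappa,\;B+\kappa,\;2-\kappa).
$$

This map is invertible and vanishes at $(A,B,\kappa)=(2,-2,2)$. The implicit function theorem gives a root of multiplicity at least three for every small $\varepsilon$. It also gives (b) and (2), and (5) gives $\gamma>mb_1$.

To locate the other roots we use a factorization familiar from work on multiplicity-induced dominancy [18]. By Taylor's formula, the limit of $D$ is

$$
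\Lambda^2-2\Lambda+2-2e^{-\Lambda}=\Lambda^3J(\Lambda),\qquad J(\Lambda)=\int_0^1(1-s)^2e^{-s\Lambda}\,ds .
$$

We have $J(0)=1/3$ and $\operatorname{Re}J(iy)=2(y-\sin y)/y^3>0$ for real $y\ne0$. Also $J\to0$ at infinity in the closed right half-plane. By the minimum principle, $\operatorname{Re}J>0$ on that half-plane.

On the same half-plane $|Z_2|$ is bounded below, uniformly for small $\varepsilon$. A root of $\Delta$ there satisfies $|P_1|\le K|\lambda+b_1|/|Z_2|$, that is,

$$
|\Lambda^2+O(1)\Lambda+O(1)|\le O(1)(1+\varepsilon|\Lambda|).
$$

So $\Lambda$ is uniformly bounded. By Hurwitz's theorem, for small $\varepsilon$ the zero root is exactly triple and is the only root with $\operatorname{Re}\lambda\ge0$. Since $z_2\neq0$, a null vector of the linearization is determined by its $v_1$-component. This proves (a).

For (c), fix the parameters and solve the second equation of (3) for $v_2$. The first becomes a scalar equation $E(v_1)=0$. At a rest point,

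$$
E'=z_1-\frac K{z_2}=\frac{\Delta(0)}{b_1b_2z_2},\qquad E''=2\theta+O(\varepsilon).
$$

Hence a zero with small $E'\ne0$ is accompanied by a second zero at distance $O(|E'|)$. ∎

### 4.2 Reduction to a third-order equation

Fix a large $\tau$. For any prescribed finite smoothness, Lemma 6(a) gives a three-dimensional local center manifold that depends on the parameters with the same smoothness. It is exponentially attracting and contains all nearby rest points. Periodic orbits that are stable within it are stable for (1) [19].

By the Weierstrass preparation theorem,

$$
\Delta(\lambda)=(\lambda^3+e_2\lambda^2+e_1\lambda+e_0)\,\widetilde\Delta(\lambda),\qquad\widetilde\Delta(0)\ne0 .
$$

By Lemma 6(b), $e=(e_0,e_1,e_2)$ are local coordinates on $\mathcal E$. Each small $e$ thus specifies a parameter and a rest point, and we move that rest point to the origin of the center manifold.

At $e=0$ the linear part is a single Jordan block. So there is a linear coordinate $x$ for which $(x,\dot x,\ddot x)$ are local coordinates, and the flow takes the form

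$$
\dddot x+e_2\ddot x+e_1\dot x+e_0x=\mathcal N(x,\dot x,\ddot x,e). \tag{6}
$$

Here $\mathcal N$ vanishes to second order in its first three arguments.

Let $Q(e)$ be the coefficient of $x^2$ in $\mathcal N$. For $e_0\ne0$, Lemma 6(c) provides a solution of $e_0x=Q(e)x^2+O(x^3)$ with $0<|x|\le\text{const}\,|e_0|$. Letting $e\to0$ shows that $Q(0)\neq0$.

For $\rho,\omega>0$, put $R=\rho^2+\omega^2$ and

$$
e=\big(-\delta^3R,\;\delta^2(R-2\rho),\;\delta(2\rho-1)\big),\qquad x(t)=-\frac{\delta^3}{Q(0)}\,u(\delta t).
$$

All terms of $\mathcal N$ other than $Q(0)x^2$ are $O(\delta^7)$. As $\delta\to0$, equation (6) therefore converges to

$$
u'''+(2\rho-1)u''+(R-2\rho)u'-Ru+u^2=0 . \tag{7}
$$

The convergence holds on compact sets of $(u,u',u'',\omega)$, with any prescribed number of derivatives. The rest point $u=0$ of (7) has eigenvalues $1$ and $-\rho\pm i\omega$.

### 4.3 Multistability

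*Proof of Theorem 1.* Take $\mu_*$ from Lemma 6. For large $\tau$ it is close to $(m^2,m,0)$ and satisfies $\gamma>mb_j$ for both $j$. Parts 1 and 2 follow from Lemmas 4 and 5.

Lemma 9 in the Appendix gives a value of $\rho$ and an interval of $\omega$, parametrized by $\nu\in[1,3]$, on which a return map of (7) is an $(L,d)$-Hénon-like family. We may take $d<d_0(2L)$, with $d_0$ from Theorem A.

This return map follows orbit segments of bounded duration in a compact set. For small $\delta$, the corresponding return map of (6) is therefore $(2L,d)$-Hénon-like, with strict inequalities. We obtain an arc $\mu(\nu)$ in $V$ to which Theorem A applies. Theorem A(b) proves part 4.

The translated arc $\mu(\nu)+p$ has the same property for all $p$ in a small ball of $\mathbb R^3$. By Theorem A(a), for each such $p$ there is an open interval $I$ with rational endpoints in which the values of $\nu$ with infinitely many sinks are dense. A closed orbit meets the compact cross-section finitely often, so these sinks give infinitely many stable periodic orbits of (1).

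There are countably many such intervals. By Baire's theorem, a single $I$ works for a set of $p$ that is dense in some open ball $\mathcal B$. The parameters with infinitely many stable periodic orbits are then dense in the open set

$$
U=\{\mu(\nu)+p:\ \nu\in I,\ p\in\mathcal B\}.
$$

Having at least $N$ stable periodic orbits is an open condition. This proves part 3. ∎

*Proof of Corollary 2.* Rescale time so that the delay equals one. Then $\tau$ is an ordinary parameter, and the center manifold depends smoothly on all six parameters. Repeat the Baire argument with $p\in\mathbb R^6$, and choose a product $U'\times U''$ inside the resulting open set. The Kuratowski–Ulam theorem gives the claim. ∎

## 5 Conclusion

Two resting FHN neurons, joined by weak synapses with a long delay, can sustain infinitely many stable rhythms together with the stable rest state. Nearby parameters give strange attractors. In particular, no finite list of attractors describes the $(c,\tau)$-plane for all neurons of the form (1).

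The orbits constructed here are small oscillations about a depolarized state of the first neuron. We have not estimated $\tau_0$ or the basins of attraction. The values of $\gamma,b_1,b_2$ differ from those used numerically in [3], where Proposition 3 excludes our mechanism. Whether infinite multistability occurs at those particular values remains open.

## 6 Appendix

Notation in this appendix is local to it.

### 6.1 Quoted results

Consider a sufficiently smooth family of embeddings $T_\nu$, $\nu\in[1,3]$, of the square $|X|,|Y|\le6$ into the plane. We call it *$(L,d)$-Hénon-like* if, with norms taken in $(\nu,X,Y)$,

$$
\|T_\nu(X,Y)-(0,\nu-Y^2)\|_{C^3}\le L\sqrt d,\qquad \big\|\log|\det DT_\nu|-\log d\,\big\|_{C^2}\le L .
$$

**Theorem A.** *For each $L$ there is $d_0(L)>0$ such that every $(L,d)$-Hénon-like family with $d<d_0(L)$ has:*

- *(a) an interval of $\nu$ containing a residual set of values with infinitely many hyperbolic periodic sinks;*
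- *(b) a set of $\nu$ of positive measure with a strange attractor.*

Part (a) is the theorem of Newhouse [20] and Robinson [21], applied to the generically unfolding quadratic homoclinic tangency near $\nu=2$; see [22, Ch. 6]. Part (b) is due to Mora and Viana [23]. Hypotheses of the above form are used in [24].

For $\rho=1/2$, the substitution $u=R/2+\frac{15}2y$, with new time $T$ equal to half the old one, turns (7) into

$$
y'''+\alpha y'+60y^2=\frac{(\alpha+4)^2}{60},\qquad\alpha=4\omega^2-3 . \tag{8}
$$

For $\alpha>0$ this is the Michelson system up to scaling. Let $O$ and $O'$ be the rest points $u=0$ and $u=R$. Their real eigenvalues in the time $T$ are $2$ and $-2$, for every $\alpha$.

At $\alpha_K=76/11$ there is a connection from $O$ to $O'$, the solution of Kuramoto and Tsuzuki [25]:

$$
y=s^3-\tfrac9{11}s,\qquad s=\tanh T. \tag{9}
$$

Let $\omega_K$ be the corresponding value of $\omega$.

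**Theorem B** ([12]; see [13], property (M6)). *At $\alpha=\alpha_K$, the two-dimensional manifolds $W^u(O')$ and $W^s(O)$ cross topologically transversally along an orbit.*

### 6.2 A Shilnikov loop

The splitting of (9) was studied in [12, 13]. We give a short algebraic proof of what we need.

**Lemma 7.** *The connection (9) does not continue to a connection for all $\alpha$ near $\alpha_K$.*

*Proof.* Suppose it does. One-dimensional invariant manifolds have analytic parametrizations, and the real eigenvalues do not depend on $\alpha$. So we can choose connecting solutions $y_\alpha(T)$ that are analytic in $(e^{\mp2T},\alpha)$ as $T\to\pm\infty$.

The derivative $y_1=\partial_\alpha y_\alpha$ at $\alpha_K$ is then holomorphic in $s$ near $[-1,1]$. With $'=(1-s^2)\,d/ds$, it satisfies

$$
\mathcal Ly_1:=y_1'''+\tfrac{76}{11}y_1'+120\,y\,y_1=-y'+\tfrac4{11}=3s^4-\tfrac{42}{11}s^2+\tfrac{13}{11}. \tag{10}
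$$

The only finite singular points of this linear equation are $s=\pm1$, so $y_1$ extends to an entire function. Infinity is a regular singular point, so $y_1$ has polynomial growth and is a polynomial.

The operator $\mathcal L$ reverses parity, so the odd part of $y_1$ also solves (10). We have

$$
\mathcal Ls^n=\big(120-n(n+1)(n+2)\big)s^{n+3}+\text{lower terms},
$$

and the leading coefficient is nonzero for odd $n$. The odd part is therefore a multiple of $s$. But

$$
\mathcal Ls=114s^4-\tfrac{1068}{11}s^2+\tfrac{54}{11}
$$

is not proportional to the right side of (10). ∎

**Lemma 8.** *There are an irrational $\rho\in(\frac12,\frac34)$ and $\omega_*>0$ for which $O$ has a homoclinic orbit in (7). Its splitting function has a zero of finite order at $\omega=\omega_*$.*

*Proof.* First let $\rho=1/2$. Near $O'$ choose coordinates $(\zeta,z)\in\mathbb C\times\mathbb R$, analytic also in $\omega$, that straighten the local invariant manifolds:

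$$
\zeta'=(\tfrac12+i\omega)\zeta+O\big(|\zeta|(|\zeta|+|z|)\big),\qquad z'=-z+O\big(|z|(|\zeta|+|z|)\big).
$$

In a small cylinder around $O'$, $|\zeta|$ grows and $|z|$ decays exponentially, and $\arg\zeta$ increases at a rate bounded below.

The unstable branch of $O$ enters the cylinder through a flat face at a point $\zeta(\omega)$. This function is analytic and vanishes at $\omega_K$. By Lemma 7 it is not identically zero, so its argument has a limit as $\omega\downarrow\omega_K$. The passage time tends to infinity. The branch therefore exits through the side at a height $z(\omega)\to0$ and a continuously varying angle $\Theta(\omega)\to\infty$.

Let the orbit of Theorem B exit at angle $\Theta_0$ and height zero. Follow nearby exit points to a section near $O$, and let $\sigma(\Theta,z,\omega)$ be their signed displacement from $W^s_{\rm loc}(O)$. For a small $\beta>0$, the two numbers $\sigma(\Theta_0\pm\beta,0,\omega_K)$ have opposite signs.

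Arbitrarily close to $\omega_K$ there is an interval $[\omega_1,\omega_2]$ on which $\Theta(\omega)$ stays in $[\Theta_0-\beta,\Theta_0+\beta]$ modulo $2\pi$ and passes from one end to the other. The splitting function $S=\sigma(\Theta(\omega),z(\omega),\omega)$ then has opposite signs at $\omega_1$ and $\omega_2$.

This function involves only a finite piece of the unstable branch. It thus extends analytically to $(\rho,\omega)$ near $\{\frac12\}\times[\omega_1,\omega_2]$. For irrational $\rho$ slightly above $\frac12$, the analytic function $S(\rho,\cdot)$ still changes sign, and so has a zero of finite order. ∎

### 6.3 Rescaling of the return map

The following rescaling is in the spirit of [15, 16]. It allows the loop to split to any finite order.

**Lemma 9.** *Fix $\rho$ as in Lemma 8. There is $L$ such that, for arbitrarily small $d$, a return map of (7) is an $(L,d)$-Hénon-like family on a suitable interval of $\omega$.*

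*Proof.* Put $p=\omega-\omega_*$, and let $k$ be the order of the zero in Lemma 8. Since $\rho$ is irrational, the eigenvalues at $O$ are non-resonant. By Sternberg's theorem with parameters [26], there are coordinates of any prescribed finite smoothness, jointly with $p$, in which

$$
\zeta'=(-\rho+i\omega)\zeta,\qquad z'=z .
$$

We take the smoothness large compared with $k$.

Arrange that the loop leaves through $(0,1)$ and returns through $(x_0,0)$, with $x_0>0$. Use the section on which $\zeta=x$ is real and close to $x_0$. The local map to the plane $z=1$ is

$$
(x,z)\mapsto\zeta=xz^{\rho-i\omega}.
$$

The global map $G=(G_1,G_2)$ back to the section is a local diffeomorphism. It satisfies $G_1(0,0)=x_0$ and

$$
G_2(\zeta,p)=S_0p^k+O(p^{k+1})+\operatorname{Re}\big(\chi(p)\zeta\big)+O(|\zeta|^2),\qquad S_0\ne0,\quad\chi(0)\ne0 .
$$

*First scaling.* Choose $\varphi$ with $\rho\cos\varphi+\omega_*\sin\varphi=0$ and $S_0\cos\varphi<0$. The function

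$$
\psi(\xi)=(1+\xi)^\rho\cos\big(\varphi-\omega_*\log(1+\xi)\big)
$$

has $\psi'(0)=0$ and $\psi''(0)=-(\rho^2+\omega_*^2)\cos\varphi\ne0$. Define $h=h_n\to0$ by

$$
\arg\chi(0)-\omega_*\log h=\varphi+2\pi n,
$$

and set $z=h(1+\xi)$ and $p=h^{\rho/k}q$. The return map becomes

$$
\bar x=G_1(0,p)+h^\rho U_n(x,\xi,q),\qquad \bar\xi=h^{\rho-1}W_n(x,\xi,q)-1 .
$$

Since $p\log h\to0$, the functions $U_n$ are bounded and

$$
W_n\to S_0q^k+|\chi(0)|\,x\,\psi(\xi).
$$

Both statements hold on compact sets, with as many derivatives as we need. At $(x,\xi)=(x_0,0)$ the limit has a simple zero $q_*>0$.

For $q$ near $q_*$, the implicit function theorem solves $\bar x=x$ and $\partial_\xi W_n=0$. This gives $(x_n(q),\xi_n(q))\to(x_0,0)$, with derivatives. At this point, $B_n(q)=\frac12\partial_\xi^2W_n$ converges to a nonzero constant.

*Second scaling.* Put

$$
x=x_n+h^{3/2-\rho}X,\qquad \xi=\xi_n-h^{1-\rho}\,Y/B_n,
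$$

$$
\nu=-B_nh^{2\rho-2}\big[W_n(x_n,\xi_n,q)-h^{1-\rho}(1+\xi_n)\big].
$$

Taylor's formula gives

$$
\bar X=O(h^{\rho-1/2}),\qquad \bar Y=\nu-Y^2+O(h^{1-\rho})+O(h^{\rho-1/2}),
$$

with the same bounds for derivatives in $(X,Y,q)$ up to order three.

The bracket in the definition of $\nu$ converges smoothly to a function with a simple zero at $q_*$. Hence $\nu\in[1,3]$ can replace $q$ as the parameter, and the first three derivatives of $q(\nu)$ are $O(h^{2-2\rho})$.

Set $d=h^{2\rho-1}$, which tends to zero. Because $\rho<3/4$, all the remainders are $O(\sqrt d)$ in $C^3$.

Finally, the map is injective on the rescaled square, and its Jacobian has modulus

$$
\omega\,x\,z^{2\rho-1}|\det DG|=d\cdot\omega\,x\,(1+\xi)^{2\rho-1}|\det DG| .
$$

The logarithm of the factor multiplying $d$ is bounded in $C^2$, uniformly in $n$. This gives the second Hénon-like estimate. ∎
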